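\documentclass{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ImH}{\operatorname{Im}_{\HH}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Discrete CMC nets with non-planar faces in space forms.\\
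The full discrete Lawson correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We define a metric, consisting of lengths and angles, and a notion of constant mean curvature for quadrilateral nets in space forms whose faces need not be planar. A net of constant mean curvature $H$ in the space form of curvature $\kappa$ has a circle of isometric CMC partners for every pair with the same value of $H^2+\kappa$, apart from explicit singular parameters in hyperbolic space. The existence of one non-resonant partner characterizes CMC nets. Unless the metric has constant curvature, there are no other isometric CMC nets. We also obtain the discrete first order equation relating minimal nets in $\Sp^3$ to CMC nets in $\R^3$, and we prove convergence to the smooth correspondence. This answers the questions left open by Bobenko and Romon.
\end{abstract}

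\section{Introduction}

By a theorem of Lawson \cite{L}, a simply connected surface of constant mean curvature (CMC) $H$ in the space form of curvature $\kappa$ belongs to a two-parameter family of isometric CMC surfaces. One parameter changes $H$ and $\kappa$ and keeps $H^2+\kappa$. The other, an angle $\theta$, rotates the Hopf differential. Applications such as \cite{OP,GKS} use $\theta=\pi/2$, where a minimal surface in $\Sp^3$ and its CMC cousin in $\R^3$ are related by the equation $\dd\hat F=F^{-1}{*}\dd F$.

Bobenko and Romon \cite[Theorem~7]{BR} established a discrete correspondence for circular nets with $H^2+\kappa>0$ and $\theta=0$. It preserves the conformal metric coefficient $s$ of isothermic nets. For $\theta\neq0$ the faces cease to be planar, and that notion of isometry is no longer available. They asked for a geometric metric shared by the whole associated family in $\R^3$ and $\Sp^3$, and for a discrete version of the cousin equation. They also noted that the approximation of smooth CMC surfaces by discrete ones was unproven.

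Our main result, Theorem~\ref{thm:main}, is a discrete Lawson correspondence for all $\theta$ and all signs of $H^2+\kappa$. It preserves all lengths and angles of a metric which is read off from the vertices and normals, and it preserves $s$. The result is optimal in two ways. The class of nets cannot be enlarged, because a net with one non-resonant partner is CMC (Theorem~\ref{thm:reconstruction}). The family cannot be enlarged, because isometric CMC nets are partners unless their curvature is constant (Theorem~\ref{thm:rigidity}). Theorem~\ref{thm:cousin} is the discrete cousin equation. Theorem~\ref{thm:convergence} shows that every umbilic-free rectangle of curvature lines on a CMC surface is a limit of discrete CMC nets, and that all partners converge as well.

For circular nets and $\theta=0$, a correspondence between all space forms was obtained from the Calapso transformation in \cite{BHRS}; see also \cite{BHR}. Our Lax matrices extend those of Bobenko and Pinkall \cite{BP}. The coupling between vertices and normals is the edge constraint of Hoffmann, Sageman-Furnas and Wardetzky \cite{HSFW}, who showed that the associated family in $\R^3$ has constant mean curvature in a projected Steiner sense. Hoffmann, Kobayashi and Ye \cite{HKY} extended the Euclidean theory to general graphs and complex edge labels. The metric defined here is not among the notions of those two papers. Convergence was known locally for isothermic surfaces \cite{BM}, and for a different discretization of CMC-1 surfaces in hyperbolic space \cite{Lam}. Our proof uses the discrete DPW method of Hoffmann \cite{H} (see \cite{OY} for space forms) and a theorem of B\"ucking \cite{Bu}.

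\medskip
Nets are defined on a quadrilateral cell decomposition of a simply connected surface, possibly with boundary, for instance on $\Z^2$. On an oriented edge $pq$ we write $\dd F=F_q-F_p$. The vertices of a face are labeled $0,1,12,2$, and $0$ is called the base vertex. For a function $U$ on oriented edges, $U_1,U_2$ are its values on $(0,1),(0,2)$, and $U_1',U_2'$ are its values on the opposite edges $(2,12),(1,12)$.

\section{The smooth theory}

\subsection{Space forms and quaternionic frames}

Write $\HH=\C\oplus\C\jj$, with $\jj z=\bar z\jj$, and let $\K=\K_\kappa=\R[\epsilon]/(\epsilon^2-\kappa)$. On $\HH\otimes\K$ the bar is quaternionic conjugation, $g^\circ$ is the result of the substitution $\epsilon\mapsto-\epsilon$, and $g^\dagger=\bar g^\circ$. The space form of curvature $\kappa$ is
\[
\M_\kappa=\{x_0+\epsilon x:\ x_0\in\R,\ x\in\Im\HH,\ x_0^2+\kappa|x|^2=1\},
\]
with $x_0>0$ if $\kappa\le0$. Its metric is induced by the quadratic form $\kappa^{-1}x_0^2+|x|^2$, where the first term is omitted if $\kappa=0$.

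Let $\K^+=\{r\in\K:rr^\circ>0\}$. A \emph{frame} is an element $g\in\HH\otimes\K$ with $\nu=g\bar g\in\K^+$. Put $n(g)=\sqrt{\nu\nu^\circ}$. The maps $x\mapsto gxg^\dagger/n(g)$ are the orientation preserving isometries (motions) of $\M_\kappa$, and their kernel is $\K^+$. This is the usual description of $SO(4)$, $SE(3)$ and $PSL(2,\C)$. A frame determines a point and a unit vector
\begin{equation}\label{eq:immersion}
F=\frac{gg^\dagger}{n(g)},\qquad N=\frac{g\,\epsilon i\,g^\dagger}{n(g)},
\end{equation}
and a complex coordinate $z\mapsto g\,\epsilon z\jj\,g^\dagger/n(g)$ on the oriented plane $T\subset T_F\M_\kappa$ orthogonal to $N$. Two frames of $(F,N)$ differ by a right factor $r\eta$, with $r\in\K^+$, $\eta\in\C$ and $|\eta|=1$. This factor rotates the coordinate axes by $\eta^2$.

\subsection{The Lawson correspondence}\label{sec:smooth}

Let $F$ be a surface with Gauss map $N$, and let the complex one-forms $X,W$ be the coordinates of $\dd F,\dd N$ in a frame with $g\bar g=1$. Then $g^{-1}\dd g=i\omega+\frac12(\epsilon X+iW)\jj$ with a real form $\omega$. In a conformal coordinate, $X=x\,\dd z$. The mean curvature equals $H$ exactly when $Y=W+HX$ has the form $y\,\dd\bar z$. In that case
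\begin{equation}\label{eq:alpha}
g^{-1}\dd g=\alpha:=i\omega+\tfrac i2(Y-\zeta X)\jj,\qquad \zeta=H+i\epsilon .
\end{equation}
For constant $H$, the Gauss--Codazzi equations say that $\alpha$ is flat, and they involve $\zeta$ only through $\zeta\bar\zeta=c:=H^2+\kappa$. We therefore treat $\zeta=\xi_1+i\xi_2$ as a variable and work over
\[
R=\R[\xi_1,\xi_2]/(\xi_1^2+\xi_2^2-c),\qquad R_\C=R\otimes\C=\C[\zeta,\bar\zeta]/(\zeta\bar\zeta-c).
\]
The monomials $1,\zeta^m,\bar\zeta^m$, $m\ge1$, are a basis of $R_\C$. To parameters $(\tilde H,\theta)$ we attach the \emph{line}
\begin{equation}\label{eq:line}
\tilde\ell=\Re(e^{i\theta}\zeta)-\tilde H .
\end{equation}
The substitution $e^{i\theta}\zeta=\tilde H+i\epsilon$ identifies $R/(\tilde\ell)$ with $\K_{\tilde\kappa}$, where $\tilde\kappa=c-\tilde H^2$. Integrating $\alpha$ modulo $\tilde\ell$ gives Lawson's partner in $\M_{\tilde\kappa}$. It has mean curvature $\tilde H$ and data $\tilde X=X$, $\tilde Y=e^{i\theta}Y$. The original surface belongs to the line $\ell=\xi_1-H$.

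\section{Discrete CMC nets in space forms}

\subsection{The metric}

Assign to each vertex $p$ a point $F_p\in\M_\kappa$ and a unit vector $N_p$ at $F_p$. We require on every edge that $F_p\ne F_q$ and
\begin{equation}\label{eq:constraint}
\langle\dd F,N_p+N_q\rangle=0,\qquad
\delta:=1-\tfrac14\big(\kappa\|\dd F\|^2+\|\dd N\|^2\big)>0 .
\end{equation}
The first condition is the edge constraint of \cite{HSFW}. In $\R^3$ the second one says that $N_q\neq-N_p$. With $\top$ the orthogonal projection to $T_p$, put
\[
X_{pq}=\frac{(\dd F)^\top}{\delta},\qquad W_{pq}=\frac{(\dd N)^\top}{\delta}.
\]
In $\R^3$, for example, $F_p+\frac12X_{pq}$ lies in both tangent planes.

\begin{definition}
Such a pair $(F,N)$ is a \emph{net} if, at each corner of each face, the two vectors $X$ are different. Its \emph{metric} consists of the lengths $|X_{pq}|$ and the oriented angles between the vectors $X_{pq}$ in each $T_p$. Two nets with the same metric are \emph{isometric}, and we then identify their tangent planes so that the vectors $X$ agree.
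\end{definition}

\begin{lemma}\label{lem:edge}
Let $g$ be a frame at $p$. The edges satisfying \eqref{eq:constraint} are exactly those whose endpoint has a frame $gL$ with
\begin{equation}\label{eq:L}
L=1+Z\jj,\qquad Z=\tfrac12(\epsilon X+iW),\qquad X,W\in\C,\qquad \nu=1+Z\bar Z\in\K^+ .
\end{equation}
Here $X,W$ are the coordinates of $X_{pq},W_{pq}$ in $g$, and $-X,-W$ are those of $X_{qp},W_{qp}$ in $gL$. One has $F_q\ne F_p$ if and only if $X\neq0$. For real $k$, one has $\dd N=-k\,\dd F$ if and only if $W=-kX$ and the real number $\nu=1+\frac14(k^2+\kappa)|X|^2$ is positive.
\end{lemma}

\begin{proof}
We may assume $g=1$. Let $A+B\jj$ be a frame at $q$, with $A,B\in\C\otimes\K$, and let $n=n(A+B\jj)$. By \eqref{eq:immersion},
\begin{equation}\label{eq:FqNq}
\begin{aligned}
nF_q&=A\bar A^\circ+B\bar B^\circ+(BA^\circ-AB^\circ)\jj,\\
nN_q&=\epsilon i\big(A\bar A^\circ-B\bar B^\circ-(BA^\circ+AB^\circ)\jj\big).
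\end{aligned}
\end{equation}
Write $A\bar A^\circ=a+i\epsilon a'$ and $B\bar B^\circ=b+i\epsilon b'$ with real coefficients. Then
\[
1-\tfrac\kappa2\|\dd F\|^2=\frac{a+b}n,\qquad
1-\tfrac12\|\dd N\|^2=\frac{a-b}n,\qquad
\langle F_q-F_p,N_p\rangle=\frac{a'+b'}n .
\]
Thus $\delta=a/n$. Exchanging $p$ and $q$ replaces the frame by $\bar A-B\jj$, and hence $a'$ by $-a'$. So the edge constraint is $a'=0$. If $A=A_0+\epsilon A_1$, then $a'=2\Im(A_1\bar A_0)$. Therefore \eqref{eq:constraint} holds exactly when $A=r\eta$ with $r\in\K^+$ and $|\eta|=1$, that is, when the frame can be chosen with $A=1$.

For $A=1$ and $B=Z$ we get $\delta=1/n$, and the tangential parts of $F_q,N_q$ are $X/n,W/n$. The reversed edge is given by $\bar L=1-Z\jj$. If $X=0$, then \eqref{eq:FqNq} gives $F_q=1$. If $W=-kX$, then $Z\bar Z^\circ=\frac14(k+i\epsilon)^2|X|^2$, so $n(N_q+kF_q)=\nu(N_p+kF_p)$ with $n=|\nu|$. This proves the last claim.
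\end{proof}

We call the rotation $T_p\to T_q$ which takes $X_{pq}$ to $-X_{qp}$ \emph{parallel transport}. It depends only on the metric, and it takes the frame $g$ to $gL$. By the lemma, $X$ and $W$ determine a net up to a motion.

\subsection{Mean curvature}

On a face, choose a coordinate in $T_0$ and transport it to $T_1$ and $T_2$. The values of $X$ and $W$ on the four edges become complex numbers. The condition on the corners gives $X_1\ne X_2$, $X_1+X_2'\neq0$ and $X_2+X_1'\ne0$. The two sums are the diagonal of the face, developed along its two halves. They are related by a similarity $\rho\in\C^*$, which we use to define a sesquilinear \emph{mixed area}:
\begin{equation}\label{eq:rho}
\bar\rho\,(X_1+X_2')=X_2+X_1',\qquad \A(U,V)=\rho\,U_1\bar V_2'-U_2\bar V_1' .
\end{equation}
For a plane parallelogram, $\rho=1$ and $\A(X,X)$ is $-2i$ times the area.

\begin{definition}\label{def:cmc}
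A face has \emph{mean curvature} $H\in\R$ if $Y=W+HX$ satisfies
\begin{equation}\label{eq:cmc}
\bar\rho\,(Y_1+Y_2')=Y_2+Y_1',\qquad \A(X,Y)=\A(Y,X)=0 .
\end{equation}
A net is \emph{CMC} if this holds on all faces with the same $H$, and \emph{minimal} if moreover $H=0$.
\end{definition}

The first equation says that the same similarity closes the Gauss map. The other two are Steiner's formula
\[
\A(X+tW,X+tW)=(1-2H\Re t)\,\A(X,X)+|t|^2\A(W,W),\qquad t\in\C .
\]
Theorem~\ref{thm:reconstruction} will show that the labeling of the face plays no role.

On any face, $gL_1L_2'$ and $gL_2L_1'$ are frames at the same vertex. Hence
\begin{equation}\label{eq:closing}
L_1L_2'\rho_0=L_2L_1',\qquad \rho_0=r_0\eta,\quad r_0\in\K^+,\quad|\eta|=1 .
\end{equation}
Here $\eta^2$ is the holonomy of parallel transport, so it depends only on the metric. In components, \eqref{eq:closing} reads
\begin{equation}\label{eq:closing2}
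\bar\rho_0(Z_1+Z_2')=Z_2+Z_1',\qquad \rho_0(1-Z_1\bar Z_2')=1-Z_2\bar Z_1' .
\end{equation}

\subsection{Circular nets}

Call a net \emph{circular} if $\dd N=-k\,\dd F$ on every edge, with $k$ real, and its faces are planar, with nonzero area and no three collinear vertices. In \cite{BPW,BHL,BR} such a face has mean curvature $H$ if the ordinary mixed area of $F$ and $N+HF$ vanishes. A face is \emph{umbilic} if its four numbers $k$ are equal.

\begin{proposition}\label{prop:circular}
A face of a circular net which has mean curvature $H$ in this sense satisfies \eqref{eq:cmc}. The converse holds if the face is not umbilic.
\end{proposition}

\begin{proof}
We have $Y=yX$ with the real function $y=H-k$. On an umbilic face, vanishing of the ordinary mixed area means $y=0$, and \eqref{eq:cmc} follows. Assume that the face is not umbilic.

By Lemma~\ref{lem:edge} the four numbers $\nu$ are real and positive. Taking norms in \eqref{eq:closing} shows that $r_0^2$ is real and positive. Since $r_0r_0^\circ>0$, it follows that $r_0\in\R$. The first equation of \eqref{eq:closing2} now gives $\rho_0=\rho$ and the first equation of \eqref{eq:cmc}. The coefficient of $\epsilon$ in the second gives $\A(X,Y)=\A(Y,X)$. With $m=\rho X_1\bar X_2'$ and $m'=X_2\bar X_1'$, this reads
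\[
m(y_1-y_2')=m'(y_2-y_1').
\]
In the plane of the face let $\mu=\det(\dd F_1,\dd F_2')$ and $\mu'=\det(\dd F_2,\dd F_1')$. The edges $y\,\dd F$ of $N+HF$ close up. Taking the determinant of this relation with the diagonal gives
\[
\mu(y_1-y_2')=\mu'(y_2-y_1').
\]
If both sides vanished, the closing relation would make the face umbilic. Hence $m/m'=\mu/\mu'$. The ordinary mixed area is
\[
\tfrac14\big(\mu(y_1+y_2')-\mu'(y_2+y_1')\big)=\tfrac12(\mu y_1-\mu'y_2),
\]
so it vanishes exactly when $\A(Y,X)=my_1-m'y_2$ does.
\end{proof}

\section{Loop group description}

\subsection{From Lax pairs to nets}

Fix $c\in\R$. A \emph{Lax pair} assigns to each oriented edge an element
\begin{equation}\label{eq:lax}
\U=La\in\HH\otimes R,\qquad L=1+Z\jj,\qquad Z=\tfrac i2(Y-\zeta X),
\end{equation}
with $a,X\in\C^*$ and $Y\in\C$. We require that $\U_{qp}$ be a real multiple of $\bar\U_{pq}$, that the two numbers $X$ at each corner be different, and that on each face, for some base vertex,
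\begin{equation}\label{eq:flat}
\U_1\U_2'=r\,\U_2\U_1',\qquad r\in\R^* .
\end{equation}
The function
\begin{equation}\label{eq:nu}
\nu=1+Z\bar Z=1+\tfrac14\big(c|X|^2+|Y|^2\big)-\tfrac12\Re(\zeta X\bar Y)
\end{equation}
is affine in $\xi_1,\xi_2$. We call $(\tilde H,\theta)$ \emph{singular} if $\nu\in\R\tilde\ell$ on some edge. If $\tilde\kappa\ge0$, the line meets the real conic $|\zeta|^2=c$, where $\nu\geq1$. Then the parameters are not singular, and $\nu\in\K^+$ modulo $\tilde\ell$. If $\tilde\kappa<0$, then $\K\cong\C$, and $\nu\in\K^+$ on all edges exactly when the parameters are not singular.

\begin{theorem}\label{thm:generation}
Given a Lax pair and non-singular $(\tilde H,\theta)$, the equation $g_q=g_p\U_{pq}$ modulo $\tilde\ell$ has a solution up to factors in $\K^+$. Formulas \eqref{eq:immersion} define a net of constant mean curvature $\tilde H$ in $\M_{\tilde\kappa}$. In the frames $ge^{-i\theta/2}$ its data are $\tilde X=X$ and $\tilde W=e^{i\theta}Y-\tilde HX$.
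\end{theorem}

\begin{proof}
The solution exists by \eqref{eq:flat} and simple connectivity. Conjugation by $e^{i\theta/2}$ turns $Z$ into
\[
e^{i\theta}Z=\tfrac12\big(\epsilon X+i(e^{i\theta}Y-\tilde HX)\big)\mod\tilde\ell ,
\]
so Lemma~\ref{lem:edge} gives a net with the stated data. Moving the factors $a$ to the right in \eqref{eq:flat} expresses the four edges of a face in the transported coordinates. The equation becomes $L_1L_2'\rho=L_2L_1'$ for some $\rho\in\C^*$. For any $\rho\in\C$, with $\A$ formed from this $\rho$, one has
\begin{equation}\label{eq:expansion}
\begin{aligned}
L_1L_2'\rho-L_2L_1'={}&\rho-1-\tfrac14\big(c\,\A(X,X)+\A(Y,Y)-\zeta\A(X,Y)-\bar\zeta\A(Y,X)\big)\\
&+\big(\bar\rho(Z_1+Z_2')-Z_2-Z_1'\big)\jj .
\end{aligned}
\end{equation}
Comparing coefficients gives \eqref{eq:rho} and \eqref{eq:cmc}. These equations are invariant under $Y\mapsto e^{i\theta}Y$.
\end{proof}

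\subsection{The associated families in $\R^3$ and $\Sp^3$}\label{sec:BR}

We identify $A+B\jj$ with $\left(\begin{smallmatrix}A&B\\-\bar B&\bar A\end{smallmatrix}\right)$ and use the notation of \cite[Section~4]{BR}, where $\lambda=e^{i\gamma}$ and $\Psi=\diag(e^{i\gamma/2},e^{-i\gamma/2})\Phi$. Up to real factors, $g=\Psi^{-1}$ is propagated in the two lattice directions by
\[
\bar a+(\zeta u+u^{-1})\jj\quad\text{and}\quad\bar b+i(\zeta v-v^{-1})\jj,\qquad\zeta=\lambda^2 ,
\]
where $u=ww_1$ and $v=ww_2$ for a vertex function $w$. If $a,b\neq0$ and the corners are non-degenerate, this is a Lax pair with $c=1$ and
\begin{equation}\label{eq:uv}
X_1=\frac{2iu}a,\qquad \frac{Y_1}{X_1}=-\frac1{u^2},\qquad X_2=-\frac{2v}b,\qquad\frac{Y_2}{X_2}=\frac1{v^2}.
\end{equation}

Let $0<\gamma_1-\gamma_2<\pi$. The line through $\lambda_1^2$ and $\lambda_2^2$ has $\tilde H=\cos(\gamma_1-\gamma_2)$ and $\theta=-\gamma_1-\gamma_2$. After scaling to the unit sphere, \eqref{eq:immersion} becomes
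\[
F=\Psi(\lambda_1)^{-1}\Psi(\lambda_2),\qquad N=\Psi(\lambda_1)^{-1}\,i\,\Psi(\lambda_2).
\]
The tangent line at $\lambda^2$ has $\tilde H=1$ and $\theta=-2\gamma$. Reduction modulo this line replaces $\gamma$ by $\gamma+\epsilon/2$, and \eqref{eq:immersion} gives the Euclidean net $-\Psi^{-1}\partial_\gamma\Psi$. These are the immersion formulas of \cite{BR}, now for arbitrary spectral parameters. By Theorem~\ref{thm:generation}, all these nets are CMC and, at the scale $c=1$, isometric to each other.

\section{From discrete CMC nets to the Lax pair}

Let $(F,N)$ be any net in $\M_\kappa$, let $H\in\R$, and put $c=H^2+\kappa$ and $Y=W+HX$. A \emph{Lawson partner} with parameters $(\tilde H,\theta)$ is an isometric net in $\M_{c-\tilde H^2}$ with
\[
\tilde W+\tilde HX=e^{i\theta}Y .
\]
The parameters are \emph{non-resonant} if
\begin{equation}\label{eq:nonres}
(\tilde H-H\cos\theta)^2\neq\kappa\sin^2\theta .
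\end{equation}
This includes all pairs with $\theta=0$ and $\tilde H\ne H$. It says that $\tilde\ell=H\cos\theta-\tilde H-\epsilon\sin\theta$ is invertible modulo $\ell$.

Choose a frame $g_p$ at each vertex. By Lemma~\ref{lem:edge}, $g_q\in g_pL_{pq}\eta_{pq}\K^+$ with $|\eta_{pq}|=1$. We lift $L$ to $\HH\otimes R$ by \eqref{eq:lax} and put $\U_{pq}=L_{pq}\eta_{pq}$. Then $\U_{qp}=\pm\bar\U_{pq}$. The function \eqref{eq:nu} is nonzero modulo $\ell$, so each edge makes at most one line singular.

\begin{theorem}\label{thm:reconstruction}
For a face of a net the following are equivalent:
\begin{itemize}
\item[(a)] it has mean curvature $H$;
\item[(b)] $\U$ satisfies \eqref{eq:flat} on it;
\item[(c)] it has a Lawson partner for some non-resonant parameters.
\end{itemize}
In particular (a) does not depend on the labeling of the face, and every net with a non-resonant Lawson partner is CMC.
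\end{theorem}

The step from (c) to (b) rests on the following lemma.

\begin{lemma}\label{lem:twolines}
Let $P=L_1L_2'\eta$ and $\hat P=L_2L_1'$, with $\eta$ as in \eqref{eq:closing}. If $\hat P\equiv rP$ modulo $\ell\tilde\ell$ for some $r\in R$, then $\hat P=\mu P$ for some $\mu\in\R^*$.
\end{lemma}

\begin{proof}
View $P=A+B\jj$ and $\hat P=\hat A+\hat B\jj$ as $2\times2$ matrices over $R_\C$. Their entries lie in the span of $\bar\zeta,1,\zeta$. By the condition on the corners,
\[
B=\beta(\zeta-\zeta_0),\qquad \hat B=\mu\beta(\zeta-\hat\zeta_0),\qquad\beta,\mu\in\C^*,\quad\zeta_0,\hat\zeta_0\in\C .
\]
The entries of $B\hat P-\hat BP$ are multiples of $\ell\tilde\ell$ and lie in the span of $\bar\zeta,1,\zeta,\zeta^2$. No nonzero multiple $f\ell\tilde\ell$ lies in this span. Indeed, if $f$ contains a monomial $\bar\zeta^m$ with $m\geq0$, take $m$ maximal; then the product contains $\bar\zeta^{m+2}$. Otherwise the product contains $\zeta^{m+2}$, where $m\ge1$ is the degree of $f$. Therefore
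\begin{equation}\label{eq:BP}
B\hat P=\hat BP .
\end{equation}
The lower left entry of \eqref{eq:BP} gives
\[
\bar\mu\zeta_0=\mu\hat\zeta_0,\qquad(\mu-\bar\mu)(c-|\zeta_0|^2)=0 .
\]
If $\mu$ is real, then $\hat\zeta_0=\zeta_0$. If $|\zeta_0|^2=c$, evaluate \eqref{eq:BP} at the point $\zeta_0$ of the real conic. There $P$ is a product of nonzero real quaternions, so $\hat B(\zeta_0)=0$, and again $\hat\zeta_0=\zeta_0$. In both cases
\[
(\zeta-\zeta_0)(\hat P-\mu P)=0 .
\]
Unless $c=\zeta_0=0$, the first factor is not a zero divisor. Then $\hat P=\mu P$, and the two off-diagonal entries show that $\mu$ is real.

If $c=\zeta_0=0$, the entries of $\hat P-\mu P$ are multiples of $\bar\zeta$. Evaluation at $\zeta=\bar\zeta=0$ shows that $\mu$ is real. The entries are then permuted, up to sign, by conjugation. So they are also multiples of $\zeta$, and hence vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reconstruction}]
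Condition (b) says that $L_1L_2'\rho=L_2L_1'$ for some $\rho\in\R^*\eta$. By \eqref{eq:expansion} it implies (a).

Assume (a), and take $\rho$ from \eqref{eq:rho}. Then \eqref{eq:expansion} is a constant $\gamma\in\C$. Subtracting \eqref{eq:closing} gives, modulo $\ell$,
\[
(1-Z_1\bar Z_2')(\rho-\rho_0)=\gamma,\qquad(Z_1+Z_2')(\bar\rho-\bar\rho_0)=0 .
\]
If $\gamma\neq0$, then $\rho-\rho_0$ is invertible, so $Z_1+Z_2'=0$ modulo $\ell$. But its coefficient of $\epsilon$ is $\frac12(X_1+X_2')\neq0$. Hence $\gamma=0$. Since $L_1L_2'$ is invertible modulo $\ell$, we get $\rho=\rho_0=r_0\eta$. This proves (b).

If (b) holds, apply Theorem~\ref{thm:generation} to the face, with $\theta=0$ and a non-singular $\tilde H\ne H$. This gives (c).

Assume (c). Equation \eqref{eq:closing} for the net says that $\hat P=r_0P$ modulo $\ell$. The partner has the same holonomy, and its matrices \eqref{eq:L} are the conjugates by $e^{i\theta/2}$ of the $L$ modulo $\tilde\ell$. Hence $\hat P=\tilde r_0P$ modulo $\tilde\ell$. By \eqref{eq:nonres} the ideals $(\ell)$ and $(\tilde\ell)$ are coprime. The Chinese remainder theorem and Lemma~\ref{lem:twolines} now give (b).
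\end{proof}

\begin{remark}
Condition \eqref{eq:nonres} cannot be dropped. Take the square grid in a plane $\Pi\subset\R^3$. Put a normal $N^+$ at the black vertices and a normal $N^-\ne\pm N^+$ at the white ones, with $N^++N^-\perp\Pi$. The projections of $\Pi$ to the two tangent planes induce the same oriented Euclidean structure on $\Pi$. Rotate the grid by $-\theta$ in this structure and keep the normals. For $H=0$ this is a partner with parameters $(0,\theta)$, for every $\theta$.

The net is nevertheless not minimal. Indeed, $W_1=W_2=-W_1'=-W_2'\ne0$. On a minimal face, the vanishing of \eqref{eq:expansion} would give $4(\rho-1)=(1-\rho)|W_1|^2$, so $\rho=1$. Then $\A(X,W)=0$ would give $X_1=X_2$.
\end{remark}

On a face with $\A(X,X)\neq0$, define the \emph{Gaussian curvature} by $K=4(\rho-1)/\A(X,X)$. It depends only on the metric.

\begin{lemma}[Gauss equation]\label{lem:gauss}
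Let $(F,N)$ be CMC and let $y=Y/X$. On each face the number $\sigma=y_1\bar y_1'=y_2\bar y_2'$ is real, and
\begin{equation}\label{eq:gauss}
4(\rho-1)=(H^2+\kappa-\sigma)\,\A(X,X).
\end{equation}
If $\tilde Y$ belongs to an isometric CMC net and $t\in\C$, then $\tilde Y-tY$ vanishes on all edges or on none.
\end{lemma}

\begin{proof}
The function $y$ does not depend on the orientation of the edge. With $m=\rho X_1\bar X_2'$ and $m'=X_2\bar X_1'$, the last two equations of \eqref{eq:cmc} are $m\bar y_2'=m'\bar y_1'$ and $my_1=m'y_2$. They give
\[
y_1\bar y_1'=y_2\bar y_2',\qquad \A(Y,Y)=-\sigma\A(X,X).
\]
The first identity, taken with base vertex $1$, reads $y_1\bar y_1'=y_2'\bar y_2$. So $\sigma$ is real. The constant term of \eqref{eq:expansion} vanishes, which is \eqref{eq:gauss}.

The system \eqref{eq:cmc} is equivalent to
\[
Y_2=\frac{\rho\bar X_2'}{\bar X_1'}\,Y_1,\qquad
Y_1'=\frac{\bar\rho\bar X_1}{\bar X_2}\,Y_2',\qquad
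\bar\rho\Big(1-\frac{\bar X_1}{\bar X_2}\Big)Y_2'=Y_2-\bar\rho\,Y_1 .
\]
It is $\C$-linear, and its coefficients depend only on the metric. Since $X_1\neq X_2$, a solution with $Y_1=0$ vanishes on the whole face. Both $Y$ and $\tilde Y$ solve the system for every labeling of every face, so a zero of $\tilde Y-tY$ spreads to all edges.
\end{proof}

\section{The discrete Lawson correspondence}

\begin{theorem}\label{thm:main}
Let $(F,N)$ be a net of constant mean curvature $H$ in $\M_\kappa$. Let $\tilde H^2+\tilde\kappa=H^2+\kappa$ and $\theta\in\R$.
\begin{itemize}
\item[(i)] A Lawson partner in $\M_{\tilde\kappa}$ with parameters $(\tilde H,\theta)$ exists if and only if these parameters are not singular. This is always the case if $\tilde\kappa\ge0$, and each edge excludes at most one line \eqref{eq:line}.
\item[(ii)] The partner is unique up to a motion. It is isometric to $(F,N)$ and has constant mean curvature $\tilde H$.
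\item[(iii)] Either $Y\equiv0$, or there is a positive function $s$ on the vertices with
\[
s_ps_q=\frac{|X_{pq}|}{|Y_{pq}|}
\]
on every edge. It is unique up to reciprocal constant factors on the black and white vertices, and it is the same for all partners.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:reconstruction}, $\U$ is a Lax pair. For non-singular parameters, Theorem~\ref{thm:generation} produces the partner and shows that it is CMC. By Lemma~\ref{lem:edge} it is unique up to a motion. The same lemma excludes a partner for singular parameters, since it would have $\nu=0$ on some edge.

If $Y\not\equiv0$, then $Y$ has no zeros by Lemma~\ref{lem:gauss}. The identity $|y_1||y_1'|=|y_2||y_2'|$ is the compatibility condition on a face for $s_q=1/(|y|s_p)$. So $s$ exists by simple connectivity. It is shared by all partners because $|X|$ and $|Y|$ are.
\end{proof}

For the nets of Section~\ref{sec:BR}, formula \eqref{eq:uv} gives $s=w^2$. Up to signs and a constant factor this is the coefficient of \cite{BR}, and it is now defined geometrically on the whole associated family. Together with Proposition~\ref{prop:circular}, this shows that for nets in our sense \cite[Theorem~7]{BR} is the case of circular nets, $\theta=0$ and $\kappa,\tilde\kappa\ge0$.

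\begin{theorem}\label{thm:rigidity}
Consider two isometric CMC nets in $\M_\kappa$ and $\M_{\tilde\kappa}$, with $\A(X,X)\ne0$ on all faces. If $H^2+\kappa=\tilde H^2+\tilde\kappa$, they are Lawson partners. This equality holds automatically unless $K$ is constant.
\end{theorem}

\begin{proof}
Put $\tilde c=\tilde H^2+\tilde\kappa$. By \eqref{eq:gauss}, $K=c-\sigma=\tilde c-\tilde\sigma$ on every face. If $Y\equiv0$, then $K$ is constant, and $\tilde c=c$ forces $\tilde Y\equiv0$.

Otherwise $\sigma$ has no zeros, and Lemma~\ref{lem:gauss} gives $\tilde Y=tY$ for a constant $t\in\C$. Hence
\[
\tilde c-c=(|t|^2-1)\,\sigma .
\]
If $\tilde c=c$, then $t=e^{i\theta}$ for some $\theta$. If $\tilde c\neq c$, then $\sigma$ is constant, and so is $K$.
\end{proof}

We turn to the cousin equation. Identify $\M_1$ with the unit quaternions by $\epsilon\mapsto1$, and $\M_0$ with $\R^3=\Im\HH$. We write $\ImH$ for the vector part of a quaternion. For a net in $\Sp^3$, define a \emph{discrete Hodge star} by
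\begin{equation}\label{eq:star}
{*}\dd F_{pq}=F_pN_p^{-1}(\tau F_q-F_p),\qquad
\tau=\frac{\|F_p^{-1}N_p+F_q^{-1}N_q\|}{\|N_pF_p^{-1}+N_qF_q^{-1}\|}.
\end{equation}
Left multiplication by $F_pN_p^{-1}$ rotates $T_p$ by $-\pi/2$. For circular nets $\tau=1$, as the next proof shows.

\begin{theorem}\label{thm:cousin}
Let $(F,N)$ be a minimal net in $\Sp^3$. Up to a motion, its partner with parameters $(1,\pi/2)$ is the CMC-1 net in $\R^3$ given by
\begin{equation}\label{eq:cousin}
\dd\hat F_{pq}=\ImH\big(F_p^{-1}{*}\dd F_{pq}\big),\qquad\hat N=F^{-1}N .
\end{equation}
The parallel net $\check F=\hat F+\hat N$ satisfies $\dd\check F_{pq}=\ImH\big(F_p^{-1}(\tau N_q-N_p)\big)$. Every CMC-1 net in $\R^3$ arises in this way, and $F$ is recovered from
\begin{equation}\label{eq:inverse}
\tau F_p^{-1}F_q=1+\hat N_p(\chi+\dd\hat F),\qquad
\chi=\frac{\det(\dd\hat F,\hat N_p,\hat N_q)}{1+\langle\hat N_p,\hat N_q\rangle}.
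\end{equation}
\end{theorem}

\begin{proof}
Let $g_\pm$ and $L_\pm$ be the values of $g$ and $L$ at $\epsilon=\pm1$, that is, at $\zeta=\pm i$. Then $F$ and $N$ are the normalizations of $g_+\bar g_-$ and $g_+i\bar g_-$. Consequently
\[
F^{-1}N=g_-ig_-^{-1},\qquad NF^{-1}=g_+ig_+^{-1}.
\]
Since $|i+L_\pm iL_\pm^{-1}|=2/|L_\pm|$, we get $\tau=|L_+|/|L_-|$. This equals $1$ on circular nets, by Lemma~\ref{lem:edge}. It also follows that
\[
\tau F_p^{-1}F_q=g_-L_+L_-^{-1}g_-^{-1},\qquad L_+-L_-=X\jj ,
\]
where $g_-$ is taken at $p$.

The partner belongs to $\zeta=-i+\epsilon$ with $\epsilon^2=0$, where $L=L_--\frac\epsilon2iX\jj$. After a rotation of $\R^3$, its frame therefore has the form $g_-+\epsilon\dot g$. Formulas \eqref{eq:immersion} give $\hat N=g_-ig_-^{-1}=F^{-1}N$ and $\hat F=2\ImH(\dot gg_-^{-1})$. Hence $\dd\hat F=\ImH E$, where
\[
E=-g_-\,iX\jj\,L_-^{-1}g_-^{-1}=-\hat N_p(\tau F_p^{-1}F_q-1)=N_p^{-1}(\tau F_q-F_p).
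\]
This is \eqref{eq:cousin}. On the reversed edge it reads $-\dd\hat F_{pq}=\tau\ImH(N_q^{-1}F_p)+\hat N_q$, which gives the formula for $\check F$.

Write $E=\chi+\dd\hat F$ with $\chi$ real. Since $X\jj$ anticommutes with $i$, we have $E\hat N_q=-\hat N_pE$. The vector part of this identity is
\[
\chi(\hat N_p+\hat N_q)=\dd\hat F\times(\hat N_p-\hat N_q),
\]
and \eqref{eq:inverse} follows. Finally, by Theorem~\ref{thm:main} every CMC-1 net in $\R^3$ has a partner with parameters $(0,-\pi/2)$, and it is the cousin of that partner.
\end{proof}

\begin{remark}
Suppose that along a path both $\dd\hat F$ and $\hat N$ are orthogonal to a fixed vector $v\neq0$, as they are in a mirror plane. Then $\chi=0$, and \eqref{eq:inverse} gives $F_p^{-1}F_q\in\R+\R v$. So the corresponding path of $F$ lies on a great circle. This is the boundary relation on which the conjugate surface method of \cite{OP,GKS} is based.
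\end{remark}

\section{Convergence to the smooth correspondence}

On an umbilic-free CMC surface, choose a conformal curvature line coordinate $z$. In the notation of Section~\ref{sec:smooth}, $x\bar y$ is then holomorphic and real, hence constant. We scale $z$, and multiply it by $i$ if necessary, so that $x\bar y=4$.

\begin{theorem}\label{thm:convergence}
Let such a surface in $\M_\kappa$, of mean curvature $H$, be defined near a compact coordinate rectangle $D\ni0$. For small $h>0$ there are circular nets of constant mean curvature $H$ on $D\cap h\Z^2$ such that, in suitable frames and uniformly on the edges $\Delta z\in\{h,ih\}$,
\begin{equation}\label{eq:limit}
X=x\,\Delta z+o(h),\qquad Y=y\,\overline{\Delta z}+o(h).
\end{equation}
For every $(\tilde H,\theta)$ their Lawson partners exist for small $h$. After a motion they converge uniformly to the corresponding smooth partner, together with their Gauss maps and the first difference quotients of both.
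\end{theorem}

We use two published results.
\begin{itemize}
\item[(A)] \cite[Chapter~8]{PS} A smooth matrix loop $E$ on a circle with $\sup\|E-1\|<1$ has an invertible Toeplitz operator. It therefore has a unique Birkhoff factorization $E=E_+E_-$. Here $E_+^{\pm1}$ is holomorphic inside the circle, $E_+(0)=1$, and $E_-^{\pm1}$ is holomorphic outside, including $\infty$. The factors depend smoothly on $E$.
\item[(B)] \cite[Theorem~3.1, for the square grid]{Bu} Let $\varphi$ be holomorphic with $\varphi'\neq0$ near $D$. Then there are maps $\varphi^h:D\cap h\Z^2\to\C$ with $\dd\varphi^h/\Delta z\to\varphi'$ uniformly, given by the centers and intersection points of orthogonal circle patterns. Their faces are right-angled kites and so have cross ratio $-1$.
\end{itemize}
The normalized potential of \cite{DPW} has poles in general, so (B) cannot be applied to it directly. We avoid the poles by dressing on a circle of large radius; see \cite{BuP} for dressing on circles of varying radius.

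\begin{proof}
\emph{Step 1: twisted loops.} Map $A+B\jj\in\HH\otimes R$ to
\[
\begin{pmatrix}A&\lambda^{-1}B\\-\lambda\bar B&\bar A\end{pmatrix},\qquad\zeta=\lambda^2,\quad\bar\zeta=c\lambda^{-2}.
\]
This is an injective homomorphism, also for $c=0$. Its values are twisted: the even coefficients are diagonal and the odd ones are off-diagonal. In the image, the coefficients of positive powers of $\lambda$ are arbitrary, and the constant term is $\diag(a,\bar a)$. The coefficient of $\lambda^{-m}$ is obtained from that of $\lambda^m$ by a real linear map of norm at most $(1+|c|)^m$.

Let $\mathcal W$ be the Banach algebra of twisted loops with absolutely convergent Fourier series on $|\lambda|=\Lambda$, where $\Lambda^2\geq1+|c|$ will be chosen in Step 2. Let $\mathcal Q\subset\mathcal W$ be the closure of the image of $\HH\otimes R$, and let $\mathcal B$ be the subalgebra of loops without positive powers. Then $\mathcal W$ is the direct sum of $\mathcal B$ and the elements of $\mathcal Q$ with zero constant term. By the inverse function theorem, loops near $1$ factor as
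\begin{equation}\label{eq:iwasawa}
\Xi=Q\beta,\qquad Q\in\mathcal Q^\times,\quad\beta\in\mathcal B^\times,
\end{equation}
with $Q$ and $\beta$ depending smoothly on $\Xi$, and $Q=\beta=1$ for $\Xi=1$.

The flat form \eqref{eq:alpha} integrates to a smooth map $g$ with values in $\mathcal Q^\times$. It has degree one in $\lambda$, with leading term $\frac{i\lambda}2\left(\begin{smallmatrix}0&-x\\\bar y&0\end{smallmatrix}\right)\dd z$.

\emph{Step 2: a potential without poles.} Choose a compact convex neighborhood $D'$ of $D$ in the domain of the surface, bounded by a smooth curve of positive curvature. Let $\sigma_1,\sigma_3$ be the Pauli matrices. Since $x\bar y=4$, a diagonal gauge transformation brings $\alpha$ to the form $\lambda\sigma_1\dd z+\vartheta\sigma_3+O(\lambda^{-1})$. Flatness at order $\lambda$ gives $\vartheta=t\,\dd z$ for some function $t$. A further gauge transformation by $\left(\begin{smallmatrix}1&t/\lambda\\0&1\end{smallmatrix}\right)$ removes this term. So there is a smooth $b_0$ with values in $\mathcal B^\times$ such that
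\[
\Omega:=(gb_0)^{-1}\dd(gb_0)=\lambda\sigma_1\dd z+O(\Lambda^{-1})\qquad\text{on }D'\times\{|\lambda|=\Lambda\},
\]
with a constant independent of $\Lambda$.

Let $z_0(\lambda)$ minimize $\Re(\lambda z)$ on $D'$; it depends smoothly on $\lambda$. Let the row vector $\psi$ solve $\dd\psi=\psi\Omega$ with $\psi(z_0)=e^{\lambda z_0}(1,1)$. Along the segment from $z_0$ to $z$, the vector $\phi=e^{-\lambda z}\psi$ satisfies
\[
\dot\phi=\phi\big(\lambda(z-z_0)(\sigma_1-1)+O(\Lambda^{-1})\big).
\]
The matrix $\sigma_1-1$ is symmetric with eigenvalues $0$ and $-2$, and $\Re\lambda(z-z_0)\ge0$. So the unperturbed flow has norm at most one and fixes $(1,1)$. Gronwall's inequality gives $\phi=(1,1)+O(\Lambda^{-1})$ on $D'$.

Since $\Omega$ is twisted, $\psi(-\lambda)\sigma_3$ is a second solution. The matrix $\Psi$ with rows $\frac12\big(\psi(\lambda)\pm\psi(-\lambda)\sigma_3\big)$ is then a smooth twisted solution, and
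\[
\Psi=e^{\lambda z\sigma_1}E,\qquad E=1+O(\Lambda^{-1}).
\]
Fix $\Lambda$ so large that (A) applies on all of $D'$. The factors $E_\pm$ are twisted by uniqueness. We have $gb_0=C\Psi$ for a loop $C$ independent of $z$, so
\[
g=CGb,\qquad G=e^{\lambda z\sigma_1}E_+,\qquad b=E_-b_0^{-1}\in\mathcal B^\times .
\]
The form $G^{-1}\dd G=b\alpha b^{-1}-\dd b\,b^{-1}$ contains only positive powers of $\lambda$, and none above the first. Its coefficient is conjugate to the leading term of $\alpha$ by a diagonal matrix. Since the form is flat,
\[
G^{-1}\dd G=\lambda\begin{pmatrix}0&\varphi'\\1/\varphi'&0\end{pmatrix}\dd z
\]
for a holomorphic function $\varphi$ with $\varphi'\ne0$ in the interior of $D'$.

\emph{Step 3: discretization.} Take $\varphi^h$ from (B), and define
\[
G^h(0)=G(0),\qquad G^h_q=G^h_pS_{pq},\qquad
S=1+\lambda\begin{pmatrix}0&\dd\varphi^h\\\Delta z^2/\dd\varphi^h&0\end{pmatrix}.
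\]
The compatibility condition $S_1S_2'=S_2S_1'$ follows from the cross ratio being $-1$. By the convergence of Euler's method, $G^h\to G$ in $\mathcal W$, uniformly and with first difference quotients.

In the same sense, $\Xi^h=g^{-1}CG^hb\to1$. Factor $\Xi^h=Q^h\beta^h$ as in \eqref{eq:iwasawa}, and put $g^h=gQ^h$ and $b^h=\beta^hb^{-1}$. Then $CG^h=g^hb^h$, and hence
\[
\U_{pq}:=(g^h_p)^{-1}g^h_q=b^h_p\,S_{pq}\,(b_q^h)^{-1}.
\]
This loop lies in $\mathcal Q$ and has degree at most one. It therefore has the form $a+(B_0+\zeta B_1)\jj$ with constants $a,B_0,B_1$. Since $Q^h\to1$ with first difference quotients,
\begin{equation}\label{eq:euler}
\U=1+\alpha(\Delta z)+o(h).
\end{equation}
For small $h$ these matrices, with their conjugates on the reversed edges, thus form a Lax pair satisfying \eqref{eq:limit}.

\emph{Step 4: the nets.} Fix $(\tilde H,\theta)$. Modulo $\tilde\ell$ we have $\nu\to1$, so the parameters are non-singular for small $h$. Theorem~\ref{thm:generation} gives CMC nets. By \eqref{eq:euler} and Euler's method, their frames converge with first difference quotients to the frame of the smooth partner. The same then holds for \eqref{eq:immersion}.

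It remains to show that the net with parameters $(H,0)$ is circular. The determinant of $S$ vanishes at $\lambda^2=\Delta z^{-2}=\pm h^{-2}$, which lies outside the circle, where $b^h$ is holomorphic and invertible. So \eqref{eq:nu} vanishes at $\zeta=\pm h^{-2}$, $\bar\zeta=\pm ch^2$. Taking the imaginary part shows that $X\bar Y$ is real. By Lemma~\ref{lem:edge}, $\dd N=-k\,\dd F$ with $k$ real.

By \eqref{eq:limit}, $H-k$ tends to $\pm4/|x|^2$ in the two lattice directions, so no face is umbilic. The closing conditions for $F$ and $N$ are then two independent linear relations among the four edges of a face, and the face is planar. It is close to a square, so it has nonzero area and no three collinear vertices.
\end{proof}

By Proposition~\ref{prop:circular}, the approximating nets are CMC in the sense of \cite{BPW,BHL,BR}.

\paragraph{Conclusion and open questions}
~\\

Under the non-degeneracy conditions in the definition of a net, both parameters of Lawson's family, its uniqueness and its first order form now have exact discrete counterparts. These counterparts converge to the smooth theory.

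Three questions are not settled here. First, Theorem~\ref{thm:convergence} covers umbilic-free rectangles, and approximation near umbilics or on surfaces with topology remains open. Second, for non-planar faces in $\R^3$ we have not compared Definition~\ref{def:cmc} in general with the projected Steiner curvature of \cite{HSFW}. Both are constant on the associated families of Section~\ref{sec:BR}. Third, a Lawson correspondence for CMC surfaces made of touching disks is asked for in \cite{BHS}. That is a different discretization, and our results do not cover it.

\begin{thebibliography}{99}

\bibitem{BHL} A.~I. Bobenko, U. Hertrich-Jeromin, I. Lukyanenko, Discrete constant mean curvature nets in space forms: Steiner's formula and Christoffel duality, \emph{Discrete Comput. Geom.} 52 (2014), 612--629.

\bibitem{BHS} A.~I. Bobenko, T. Hoffmann, N. Smeenk, Constant mean curvature surfaces from ring patterns: geometry from combinatorics, arXiv:2410.08915.

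\bibitem{BP} A.~I. Bobenko, U. Pinkall, Discretization of surfaces and integrable systems, in \emph{Discrete Integrable Geometry and Physics}, Oxford University Press, 1999, 3--58.

\bibitem{BPW} A.~I. Bobenko, H. Pottmann, J. Wallner, A curvature theory for discrete surfaces based on mesh parallelity, \emph{Math. Ann.} 348 (2010), 1--24.

\bibitem{BR} A.~I. Bobenko, P. Romon, Discrete CMC surfaces in $\R^3$ and discrete minimal surfaces in $\Sp^3$. A discrete Lawson correspondence, arXiv:1705.01053.

\bibitem{Bu} U. B\"ucking, Approximation of conformal mappings by circle patterns, \emph{Geom. Dedicata} 137 (2008), arXiv:0806.3833.

\bibitem{BM} U. B\"ucking, D. Matthes, Constructing solutions to the Bj\"orling problem for isothermic surfaces by structure preserving discretization, in \emph{Advances in Discrete Differential Geometry}, Springer, 2016.

\bibitem{BHR} F. Burstall, U. Hertrich-Jeromin, W. Rossman, Discrete linear Weingarten surfaces, \emph{Nagoya Math. J.} 231 (2018).

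\bibitem{BHRS} F. Burstall, U. Hertrich-Jeromin, W. Rossman, S. Santos, Discrete surfaces of constant mean curvature, \emph{RIMS K\^oky\^uroku} 1880, arXiv:0804.2707.

\bibitem{BuP} F. Burstall, F. Pedit, Dressing orbits of harmonic maps, \emph{Duke Math. J.} 80 (1995).

\bibitem{DPW} J. Dorfmeister, F. Pedit, H. Wu, Weierstrass type representation of harmonic maps into symmetric spaces, \emph{Comm. Anal. Geom.} 6 (1998), 633--668.

\bibitem{GKS} K. Gro{\ss}e-Brauckmann, R. Kusner, J.~M. Sullivan, Triunduloids: embedded constant mean curvature surfaces with three ends and genus zero, \emph{J. Reine Angew. Math.} 564 (2003), 35--61.

\bibitem{H} T. Hoffmann, Discrete cmc surfaces and discrete holomorphic maps, in \emph{Discrete Integrable Geometry and Physics}, Oxford University Press, 1999.

\bibitem{HKY} T. Hoffmann, S.-P. Kobayashi, Z. Ye, Discrete constant mean curvature surfaces on general graphs, arXiv:2003.07286.

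\bibitem{HSFW} T. Hoffmann, A.~O. Sageman-Furnas, M. Wardetzky, A discrete parametrized surface theory in $\R^3$, \emph{Int. Math. Res. Not.} 2017, no.~14, 4217--4258.

\bibitem{Lam} W.~Y. Lam, CMC-1 surfaces via osculating M\"obius transformations between circle patterns, arXiv:2007.04253.

\bibitem{L} H.~B. Lawson, Complete minimal surfaces in $S^3$, \emph{Ann. of Math.} 92 (1970), 335--374.

\bibitem{OP} B. Oberknapp, K. Polthier, An algorithm for discrete constant mean curvature surfaces, in \emph{Visualization and Mathematics}, Springer, 1997, 141--161.

\bibitem{OY} Y. Ogata, M. Yasumoto, Construction of discrete constant mean curvature surfaces in Riemannian spaceforms and applications, \emph{Differential Geom. Appl.} 54 (2017).

\bibitem{PS} A. Pressley, G. Segal, \emph{Loop Groups}, Oxford University Press, 1986.

\end{thebibliography}

\end{document}
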